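\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Canonical filtrations via elementary modifications]{Canonical filtrations on Harish-Chandra modules via elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
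\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem on canonical filtrations of Harish-Chandra modules. It uses basic commutative algebra in place of W-algebras and restriction functors, and identifies the canonical filtration as the largest good filtration with nonnegative weights.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be the Lie algebra of a complex semisimple algebraic group $G$, and put $\U:=U(\g)$. Consider the decomposition $\g=\kf\oplus\p$ given by an involution of $\g$, and the connected subgroup $K\subset G$ with Lie algebra $\kf$. The Killing form identifies $\g^*$ with $\g$, and the algebra $A:=S(\g/\kf)$ with $\C[\p]$.

A Harish-Chandra (HC) module is, for us, a $(\g,K)$-module $M$ of finite length. A {\it good filtration} $F=(F_i)_{i\in\Z}$ on $M$ is an exhaustive ascending filtration by $K$-stable subspaces such that $F_i=0$ for $i\ll0$, $\g F_i\subset F_{i+1}$, and $\gr^FM$ is a finitely generated $A$-module. The support $\V(M)\subset\p$ of $\gr^FM$ does not depend on $F$. Given a nilpotent orbit $\Orb\subset\g$, we write $\HC^\partial_\Orb(\U,K)$ for the category of HC modules $M$ such that $\V(M)\subset\overline{\Orb}$ and no nonzero submodule $M'\subset M$ has $\V(M')\subset\overline{\Orb}\setminus\Orb$. Each irreducible HC module lies in one of these categories.

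To state the theorem we need a grading on fibers. Include $e\in\Orb\cap\p$ in an $\slf_2$-triple $(e,h,f)$ with $h\in\kf$, $f\in\p$ (the zero triple if $e=0$). Let $N$ be a finitely generated graded $K$-equivariant $A$-module. Regrade both $A$ and $N$ by the rule
\begin{equation}\label{eq:rule}
\text{a vector of degree $i$ and $h$-eigenvalue $j$ gets degree $2i+j$.}
\end{equation}
On $A$, this grading comes from the action $t.\alpha=t^{-2}\gamma(t)\alpha$ of $\C^\times$ on $\p$, where $\gamma:\C^\times\to K$ integrates $h$. The point $e$ is fixed by this action. So its maximal ideal $\m_e$ is homogeneous, and the fiber $N_e:=N/\m_eN$ is graded.

The following result is \cite[Theorem 1.1]{L}, supplemented by the description in the last sentence.

\begin{Thm}\label{Thm:main}
Every $M\in\HC^\partial_\Orb(\U,K)$ has exactly one good filtration with the following properties:
\begin{itemize}
\item[(a)] the annihilator $I\subset S(\g)$ of $\gr M$ is a radical ideal;
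\item[(b)] every non-zero-divisor of $S(\g)/I$ acts injectively on $\gr M$;
\item[(c)] for all $e\in\V(M)\cap\Orb$, the fiber $(\gr M)_e$ is concentrated in degrees $0$ and $1$.
\end{itemize}
This {\rm canonical} filtration is the largest good filtration for which all these fibers are concentrated in nonnegative degrees.
\end{Thm}

\begin{Ex}
Take $G=\operatorname{SL}_2$, the diagonal torus $K$, and an infinite dimensional irreducible $M$. Let $F_i$ be the span of the $K$-eigenvectors of weights $m$ with $|m|\leqslant2i$. Then $\gr^FM$ is one of $\C[x]$, $\C[y]$, $\C[x]\oplus\C[y]$, $\C[x,y]/(xy)$, where $x,y$ are the root vectors. An eigenvector of weight $m$ contributes to the fibers only in degree $2\lceil|m|/2\rceil-|m|\in\{0,1\}$. Hence $F$ is canonical.
\end{Ex}

Losev's proof, the only one that we know of, goes through finite W-algebras. It uses the restriction functors of \cite{Wdim,LY}, their compatibility with $\operatorname{Hom}$ from bimodules, a theorem of \cite{HC} on ideals, and a classification of lattices up to comparability. We use none of these. Our one tool is the enlargement of a good filtration along a submodule of $\gr M$, which lowers the fiber degrees of that submodule by $2$. If a filtration is maximal among those with nonnegative fiber degrees, then $\gr M$ can have no nonzero submodule with all fiber degrees at least $2$. This single property gives (a), (b), (c) and uniqueness. To see that a maximal filtration exists we need one filtration whose associated graded module is pure, and we construct it by the same enlargements. Apart from standard facts on good filtrations and commutative algebra, we quote only the basic results of Kostant and Rallis on nilpotent orbits.

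Several of the ideas have earlier sources. Moving weights into a fundamental interval by changing a lattice is familiar from Deligne's canonical extension \cite{D}. The canonical good filtration of Kashiwara and Kawai on a regular holonomic system \cite{KK} is a close analog of Theorem \ref{Thm:main}. The study of $\gr M$ through the isotropy representations in its fibers is due to Vogan \cite{V}. Lemma \ref{Lem:geom}(1) is the first order part of the positivity of the grading on the Slodowy slice, which is also the source of (a) in \cite{L}. The existence of a pure filtration (Proposition \ref{Prop:pure}) is known: it goes back to Gabber, has a homological proof \cite{Bj,BE}, and is contained in \cite[Theorem 3.3]{L}, where a similar chain of filtrations is used. We prove it directly by adapting Langton's argument \cite{La}, see also \cite[Theorem 2.B.1]{HL}. What we add is the extremal description of the canonical filtration and the resulting proof.

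Section \ref{S_weights} collects what we need about graded $A$-modules. In Section \ref{S_canon} we prove Theorem \ref{Thm:main}, and then deduce functoriality and the version for Dixmier algebras.

\section{Weights of graded modules}\label{S_weights}
This section is purely commutative. We first describe the geometry near a point of $\Orb\cap\p$, and then use it to control the degrees in the fibers of submodules.

\subsection{Nilpotent orbits}
We use the following facts from \cite{KR}. There are finitely many nilpotent $K$-orbits in $\p$. Every nilpotent $e\in\p$ satisfies $\dim Ke=\frac12\dim Ge$ and lies in an $\slf_2$-triple $(e,h,f)$ with $h\in\kf$, $f\in\p$.

Set $Y:=\overline{\Orb}\cap\p$, $Y^0:=\Orb\cap\p$ and $n:=\frac12\dim\Orb$. Let $J\subset A$ be the ideal of all functions vanishing on $Y$. We assume that $Y^0\neq\varnothing$, as otherwise $\HC^\partial_\Orb(\U,K)$ is zero. By the facts above, $\dim(Y\setminus Y^0)<n$, and $Y^0$ is a finite union of $K$-orbits of dimension $n$, each open in $Y$. These orbits are stable under dilations, thanks to $\gamma$.

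Take $e\in Y^0$. Let $K_e$ be its stabilizer in $K$, and $Z$ the centralizer of $h$ in $K_e$. Let $\uf$ be the sum of the eigenspaces of $\operatorname{ad}h$ in $\operatorname{Lie}K_e$ with positive eigenvalues. We recall why
\begin{equation}\label{eq:Levi}
K_e=\exp(\uf)Z.
\end{equation}
For $k\in K_e$, the element $kh-h\in\kf$ commutes with $e$ and lies in $[e,\g]$. So it lies in $\uf$, by the representation theory of $\slf_2$. Since $\operatorname{ad}h$ is invertible on the nilpotent algebra $\uf$, we have $h+\uf=\exp(\uf)h$, and (\ref{eq:Levi}) follows. The same argument shows that all choices of $h$ are $K_e$-conjugate. Hence the set of degrees occurring in a fiber $N_e$ depends only on $N$ and the orbit $Ke$.

We view graded $K$-equivariant modules as $K\times\C^\times$-equivariant, with $s\in\C^\times$ acting by $s^i$ in degree $i$. The grading on $N_e$ is then given by the one-parameter subgroup $(\gamma(t),t^2)$.

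\begin{Lem}\label{Lem:geom}
Let $e\in Y^0$.
\begin{enumerate}
\item The fiber $J_e=J/\m_eJ$ is concentrated in degrees $\geqslant2$.
\item For any finitely generated graded $K$-equivariant $A$-module $N$, the subspace $(N_e)_{\geqslant2}$ is preserved by the stabilizer of $e$ in $K\times\C^\times$.
\end{enumerate}
\end{Lem}
\begin{proof}
Near $e$, the variety $Y$ coincides with the smooth orbit $Ke$. So $J_e$ is the conormal space
$$\{x\in\p\mid(x,[\kf,e])=0\}=\{x\in\p\mid[e,x]=0\}\subset\p\cong\m_e/\m_e^2.$$
The eigenvalues $j$ of $\operatorname{ad}h$ on the centralizer of $e$ are nonnegative, and the corresponding degrees are $2+j$. This gives (1).

The stabilizer in (2) is generated by $K_e$ and the subgroup $(\gamma(t),t^2)$. The latter subgroup and $Z$ preserve the degrees in $N_e$, while $\uf$ raises them. Now apply (\ref{eq:Levi}).
\end{proof}

\subsection{Weights}
Let $\Cat$ be the category of finitely generated graded $K$-equivariant $A$-modules supported on $Y$. Submodules of its objects are understood to be graded and $K$-stable. The {\it weights} of $N\in\Cat$ are the degrees that occur in the fibers $N_e$, $e\in Y^0$. They form a finite set $\wt(N)$. An inequality such as $\wt(N)\geqslant a$ refers to all elements of this set, so it holds if the set is empty. The shift $N(k)$, defined by $N(k)_i=N_{i+k}$, has $\wt(N(k))=\wt(N)-2k$.

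We call $N$ {\it small} if its support has dimension less than $n$. By Nakayama's lemma, this is equivalent to $\wt(N)=\varnothing$. The elements of $N$ with support of dimension less than $n$ form the largest small submodule $T(N)$. We call $N$ {\it pure} if $T(N)=0$, equivalently, if all associated primes of $N$ have dimension $n$. The quotient $N/T(N)$ is always pure.

\begin{Lem}\label{Lem:weights}
Let $N\in\Cat$, and let $N'\subset N$ be a submodule.
\begin{enumerate}
\item $\wt(N/N')\subset\wt(N)\subset\wt(N')\cup\wt(N/N')$.
\item If $\wt(N)\geqslant a$, then $\wt(JN)\geqslant a+2$.
\item If $JN=0$, then $N'_e\to N_e$ is injective for all $e\in Y^0$. In particular, $\wt(N')\subset\wt(N)$.
\item If $JN=0$, then $N$ has a submodule whose set of weights is $\wt(N)\cap[2,\infty)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Taking fibers is right exact. This gives (1), and also a surjection $J_e\otimes N_e\to(JN)_e$. So (2) follows from Lemma \ref{Lem:geom}(1).

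Suppose that $JN=0$. Then $N'$, $N$ and $N/N'$ are equivariant coherent sheaves on the reduced variety $Y$. They restrict to vector bundles on each orbit in $Y^0$, whence (3). For (4), pick a point $e$ in each of these orbits. By Lemma \ref{Lem:geom}(2), the subspaces $(N_e)_{\geqslant2}$ extend to a $K\times\C^\times$-stable subbundle $\mathcal{V}\subset N|_{Y^0}$. The kernel of the map from $N$ to the push-forward of $N|_{Y^0}/\mathcal{V}$ to $Y$ is a submodule that restricts to $\mathcal{V}$ on $Y^0$. It has the required weights.
\end{proof}

\begin{defi}
An object $N\in\Cat$ is {\it nonnegative} if $\wt(N)\geqslant0$. It is {\it low} if it has no nonzero submodule $N'$ with $\wt(N')\geqslant2$.
\end{defi}

We write $N^J$ for the submodule of elements of $N$ killed by $J$.

\begin{Lem}\label{Lem:low}
Let $N\in\Cat$.
\begin{enumerate}
\item $N$ is low if and only if $N$ is pure and $\wt(N^J)<2$.
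\item $N$ is low and nonnegative if and only if $N$ is pure, $JN=0$ and $\wt(N)\subset[0,2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $N$ be low. It is pure because a small submodule has no weights. Lemma \ref{Lem:weights}(4), applied to $N^J$, shows that $\wt(N^J)<2$.

Conversely, let $N$ be pure with $\wt(N^J)<2$, and suppose that a nonzero $N'\subset N$ has $\wt(N')\geqslant2$. A power of $J$ kills $N'$, so there is $r\geqslant0$ with $0\neq J^rN'\subset N^J$. By Lemma \ref{Lem:weights}(2) we have $\wt(J^rN')\geqslant2$, and by Lemma \ref{Lem:weights}(3) we have $\wt(J^rN')<2$. So $J^rN'$ is small, contrary to purity. This proves (1).

If $N$ is nonnegative, then $\wt(JN)\geqslant2$. If $N$ is also low, this forces $JN=0$. Thus (2) follows from (1).
\end{proof}

\section{The canonical filtration}\label{S_canon}
All HC modules in this section belong to $\HC^\partial_\Orb(\U,K)$, so their associated graded modules lie in $\Cat$. We say that a good filtration $F$ on $M$ is pure, low or nonnegative if $\gr^FM$ is. The canonical filtration will be the only one that is both low and nonnegative.

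\subsection{Comparing and modifying filtrations}
We write $F\subset E$ if $F_i\subset E_i$ for all $i$. The Rees module of a good filtration is finitely generated over the Rees algebra of $\U$, which is Noetherian. This has two standard consequences. First, a homomorphism between modules with good filtrations raises the filtration degree by a bounded amount. Second, an ascending chain of good filtrations contained in a fixed good filtration stabilizes.

\begin{Lem}\label{Lem:compare}
Let $F$ be a nonnegative filtration on $M_1$, and $E$ a low filtration on $M_2$. Then every homomorphism $\varphi:M_1\to M_2$ satisfies $\varphi(F_i)\subset E_i$ for all $i$.
\end{Lem}
\begin{proof}
Take the least $k\geqslant0$ such that $\varphi(F_i)\subset E_{i+k}$ for all $i$. If $k>0$, then the induced morphism $(\gr^FM_1)(-k)\to\gr^EM_2$ is nonzero, by the minimality of $k$. By Lemma \ref{Lem:weights}(1), its image has weights $\geqslant2k\geqslant2$. This is impossible since $E$ is low.
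\end{proof}

Now let $F$ be a good filtration on $M$, and $N\subset\gr^FM$ a submodule. The {\it modification of $F$ along $N$} is the filtration $F'$, where $F'_i$ is the preimage of $N_{i+1}$ under $F_{i+1}\to F_{i+1}/F_i$. It is $K$-stable, and $\g F'_i\subset F'_{i+1}$ because $N$ is a submodule. The inclusions $F'_{i-1}\subset F_i\subset F'_i$ give an exact sequence of graded equivariant $A$-modules
\begin{equation}\label{eq:modif}
0\to(\gr^FM)/N\to\gr^{F'}M\to N(1)\to0,
\end{equation}
in which the first map is induced by the identity of $M$. So $F'$ is a good filtration containing $F$, and $F'\neq F$ if $N\neq0$.

\subsection{Pure filtrations}
The next proposition is the only place where we use the assumption on the submodules of $M$.

\begin{Prop}\label{Prop:pure}
Every $M\in\HC^\partial_\Orb(\U,K)$ has a pure good filtration.
\end{Prop}
\begin{proof}
If $n=0$, every filtration is pure, so let $n>0$. Start with any good filtration $F^0$. Given $F^k$, put
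$$N^k:=\gr^{F^k}M,\qquad T^k:=T(N^k),\qquad Q^k:=N^k/T^k,$$
and let $F^{k+1}$ be the modification of $F^k$ along $T^k$. By (\ref{eq:modif}), $Q^k$ is a submodule of $N^{k+1}$ with quotient $T^k(1)$. Being pure, it has zero intersection with $T^{k+1}$. We obtain two embeddings
\begin{equation}\label{eq:two}
Q^k\hookrightarrow Q^{k+1},\qquad T^{k+1}\hookrightarrow T^k(1)
\end{equation}
with the same cokernel $C^k:=N^{k+1}/(Q^k+T^{k+1})$.

{\it Step 1}. We show that the chain $Q^0\subset Q^1\subset\ldots$ stabilizes. By Noether normalization, $A/J$ is finite over a polynomial subalgebra $P\subset A$ in $n$ variables. Every object of $\Cat$ is then finitely generated over $P$. The small objects are the torsion $P$-modules, and the pure objects are the torsion free ones.

Let $\q$ run over the height one primes of $P$. The numbers $\sum_\q\operatorname{length}(T^k_\q)$ are finite, and do not increase with $k$ by the second embedding in (\ref{eq:two}). Discarding finitely many $F^k$, we may assume that they are constant. Then $C^k$ is torsion and $C^k_\q=0$ for all $k$ and $\q$. By the first embedding, all $Q^k$ lie in $\operatorname{Frac}(P)\otimes_PQ^0$ and satisfy $Q^k_\q=Q^0_\q$. Choose a finitely generated free $P$-submodule $L$ of this vector space containing $Q^0$. Since $P$ is factorial,
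$$Q^k\subset\bigcap_\q L_\q=L.$$
As $L$ is Noetherian, the chain stabilizes at some pure $Q\in\Cat$.

{\it Step 2}. Put $F_i:=\bigcup_kF^k_i$. The natural map $N^k\to N^{k+1}$ is the composition $N^k\twoheadrightarrow Q^k\hookrightarrow N^{k+1}$. Therefore
$$\gr^FM=\varinjlim N^k=\varinjlim Q^k=Q,$$
and the kernel of $N^0\to\gr^FM$ is $T^0$. It remains to check that $F_i=0$ for $i\ll0$.

Since $Q$ is finitely generated, for $i\ll0$ the space $F_i$ equals $M':=\bigcap_jF_j$, which is a $(\g,K)$-submodule of $M$. An element of $M'\cap F^0_i$ lies in $F_{i-1}$, so its class in $N^0_i$ maps to zero in $\gr^FM$. Thus, for the filtration induced by $F^0$, we have $\gr M'\subset T^0$. It follows that $\V(M')\subset\overline{\Orb}\setminus\Orb$, and hence $M'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}\label{SS_proof}
We first construct the filtration, and then match it with conditions (a)--(c).

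\begin{proof}
{\it Step 1}. We show that $M$ has a unique filtration that is low and nonnegative, and that it contains all nonnegative filtrations.

Shifting the indices of a good filtration translates the weights by an arbitrary even integer. So nonnegative filtrations exist. By Lemma \ref{Lem:low}(1), a suitable shift of a pure filtration is low, so Proposition \ref{Prop:pure} provides a low filtration $E$. Lemma \ref{Lem:compare}, applied to the identity map, shows that every nonnegative filtration is contained in $E$. Hence there is a maximal nonnegative filtration $F$.

If $F$ is not low, take a nonzero $N\subset\gr^FM$ with $\wt(N)\geqslant2$. Both outer terms of (\ref{eq:modif}) are nonnegative. So the modification of $F$ along $N$ is nonnegative and strictly larger than $F$, a contradiction. Thus $F$ is low. By Lemma \ref{Lem:compare}, it contains every nonnegative filtration and is contained in every low one. Our claim follows.

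{\it Step 2}. By Lemma \ref{Lem:low}(2), it remains to show that (a)--(c) together are equivalent to the following condition:
\begin{equation}\label{eq:star}
\gr M\text{ is pure},\qquad J\gr M=0,\qquad\wt(\gr M)\subset[0,2).
\end{equation}
The last part of (\ref{eq:star}) is just (c), because the fibers outside $\V(M)$ vanish.

Assume (\ref{eq:star}). Then $\gr M$ restricts to a vector bundle on each orbit in $Y^0$ and, by purity, embeds into its module of sections over $Y^0$. So $I$ consists of the functions vanishing on $\V(M)\cap\Orb$, which gives (a). The associated primes of $\gr M$ have dimension $n$, so they are minimal over $I$. Their elements are therefore zero divisors in $S(\g)/I$, which gives (b).

Conversely, assume (a) and (b). By (a), $I$ is the ideal of $\V(M)\subset Y$, so $J\gr M=0$. The zero divisors of the reduced ring $S(\g)/I$ form the union of its minimal primes. By (b) and prime avoidance, each associated prime of $\gr M$ is thus minimal over $I$, and so defines an irreducible component of $\V(M)$. All such components have dimension $n$, since $\V(M)$ is the support of a pure module by Proposition \ref{Prop:pure}. Hence $\gr M$ is pure.
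\end{proof}

\subsection{Functoriality and Dixmier algebras}
Canonical filtrations are low and nonnegative, so by Lemma \ref{Lem:compare} all homomorphisms in $\HC^\partial_\Orb(\U,K)$ preserve them. This is the functoriality of \cite[Proposition 3.13]{L}. We conclude by recovering the more general form of Theorem \ref{Thm:main} given in \cite[Theorem 3.12]{L}.

There $K$ may be replaced by a connected finite cover, and the differential of the $K$-action may differ from the action of $\kf\subset\U$ by a character. We then let $h$ act in (\ref{eq:rule}) through the differential of the $K$-action. The weights become rational numbers, and (c) should be read as $\wt(\gr M)\subset[0,2)$. (In \cite{L} all degrees are multiplied by the order of the kernel of $K\to G$.) Our proof applies as it stands, once $(\gamma(t),t^2)$ is replaced by a multiple that lifts to the cover.

Next, let $\A$ be a Dixmier algebra. This means that $\A$ has a rational $G$-action and an equivariant homomorphism $\U\to\A$ which induces the differential of this action and makes $\A$ a finitely generated $\U$-module. Suppose that $\A$ has a $G$-stable algebra filtration, good over $\U$, such that $B:=\gr\A$ is commutative. Grade the fibers $B_e$ of the $S(\g)$-module $B$ by (\ref{eq:rule}), and assume that
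\begin{equation}\label{eq:Dixmier}
B_e=(B_e)_0\oplus(B_e)_{\geqslant2}\text{ and $(B_e)_0$ is reduced, for all }e\in Y^0.
\end{equation}
The hypotheses of \cite[Section 3.6]{L} imply (\ref{eq:Dixmier}), because $B_e$ is a quotient of the restriction of $B$ to the Slodowy slice.

Let $M$ be an HC module whose $\U$-action extends to $\A$. For a $\U$-submodule $M'\subset M$ with a good filtration $F$, the filtration $\sum_j\A_{\leqslant j}F_{i-j}$ on $\A M'$ gives a surjection
\begin{equation}\label{eq:induced}
B\otimes_{S(\g)}\gr^FM'\twoheadrightarrow\gr(\A M').
\end{equation}
In particular, $\V(\A M')=\V(M')$. So it does not matter whether the condition defining $\HC^\partial_\Orb$ is imposed on $\U$-submodules or on $\A$-submodules. Assume that $M$ satisfies it.

\begin{Prop}
The canonical filtration $F$ of the $\U$-module $M$ is an $\A$-module filtration. It is the only good $\A$-module filtration that satisfies (c), as well as (a) and (b) with $B$ in place of $S(\g)$.
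\end{Prop}
\begin{proof}
By (\ref{eq:Dixmier}) and (\ref{eq:induced}), the filtration $\sum_j\A_{\leqslant j}F_{i-j}$ on $M$ is good and nonnegative. It contains $F$, and hence equals $F$. This proves the first claim.

Let $\bar B$ be the quotient of $B$ by the annihilator of $\gr^FM$, and $\nf$ the nilradical of $\bar B$. Both are objects of $\Cat$ killed by $J$. By Lemma \ref{Lem:weights}(3), $\nf_e$ is a nilpotent graded ideal of $\bar B_e$. The algebra $(\bar B_e)_0$ is reduced, as a quotient of a finite dimensional reduced algebra. So (\ref{eq:Dixmier}) gives $\wt(\nf)\geqslant2$, and then $\wt(\nf\cdot\gr^FM)\geqslant2$. Since $F$ is low, $\nf=0$. This is (a) for $B$.

Finally, $B$ is finite over $S(\g)$, so purity of $\gr M$ means that all its associated primes in $B$ have dimension $n$. Also, the support of $\gr M$ in $\operatorname{Spec}B$ is the same for all good $\A$-module filtrations. The arguments with associated primes in Step 2 of Section \ref{SS_proof} therefore apply to $B$. They show that $F$ satisfies (b) for $B$, and that a good $\A$-module filtration satisfying (a) and (b) for $B$ is pure. For such a filtration the annihilator of $\gr M$ in $S(\g)$ is radical, being the preimage of a radical ideal. If (c) holds too, we get (\ref{eq:star}), and the filtration is $F$.
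\end{proof}

\end{document}
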